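\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[An elementary proof of the Brendle--Chen theorem]{An elementary proof of the Brendle--Chen theorem for the Yamabe problem with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Every conformal class on a closed manifold contains a metric of constant scalar curvature, by the work of Trudinger \cite{Trudinger}, Aubin \cite{Aubin}, and Schoen \cite{Schoen}. For a compact connected Riemannian manifold $(M,g)$ of dimension $n \geq 3$ with non-empty boundary, Escobar \cite{Escobar1} asked for a conformal metric with constant scalar curvature and minimal boundary. Such metrics correspond to positive critical points of
\[E_g(u) = \frac{\int_M \big( \frac{4(n-1)}{n-2} \, |du|_g^2 + R_g \, u^2 \big) \, d\mathrm{vol}_g + \int_{\partial M} 2\kappa_g \, u^2 \, d\sigma_g}{\big( \int_M u^{\frac{2n}{n-2}} \, d\mathrm{vol}_g \big)^{\frac{n-2}{n}}}.\]
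Here $R_g$ is the scalar curvature, and $\kappa_g$ is the trace of the second fundamental form of $\partial M$. The infimum of $E_g$ over smooth positive functions depends only on the conformal class of $g$, and is denoted by $Y(M,\partial M,g)$. On the round hemisphere, the infimum is attained by the constants, and we call it $Y(S_+^n,\partial S_+^n)$. The basic existence criterion is the following.

\begin{theorem}[J.~Escobar \cite{Escobar1}]
\label{criterion}
Suppose that $Y(M,\partial M,g) < Y(S_+^n,\partial S_+^n)$. Then $g$ is conformal to a metric with constant scalar curvature and minimal boundary.
\end{theorem}

Escobar verified the strict inequality in many cases. For $n \geq 6$, these include manifolds whose boundary is not umbilic, and manifolds whose Weyl tensor $W_g$ is non-zero at some boundary point. Brendle and Chen \cite{Brendle-Chen} allowed $W_g$ to vanish along the boundary, provided that the order of vanishing is not too high. To state their result, let $d = [\frac{n-2}{2}]$, and consider the conformally invariant set
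\[\mathcal{Z} = \Big\{ p \in M : \limsup_{x \to p} \, \mathrm{dist}(p,x)^{2-d} \, |W_g(x)| = 0 \Big\}.\]

\begin{theorem}[S.~Brendle and S.~Chen \cite{Brendle-Chen}]
\label{main.theorem}
Suppose that $n \geq 6$, that $\partial M$ is umbilic, and that some point $p \in \partial M$ lies outside $\mathcal{Z}$. Then $Y(M,\partial M,g) < Y(S_+^n,\partial S_+^n)$. In particular, $g$ is conformal to a metric with constant scalar curvature and minimal boundary.
\end{theorem}

The proof in \cite{Brendle-Chen} starts from a bubble centered at $p$ in conformal Fermi coordinates, adds a correction, and glues the result to the Green's function. The correction comes from an elliptic system for a vector field on the half-space, for which one needs existence, regularity, and weighted estimates. The gain in energy is then derived from an identity of Brendle \cite{Brendle}, related to the second variation of the Einstein--Hilbert action, and from an injectivity theorem for the linearized Weyl tensor. (See \cite{Liao} for a recent use of the second variation on the hemisphere.)

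In this paper, we prove Theorem \ref{main.theorem} without these tools. The test function is the standard bubble, cut off in a suitable chart, and the sign of the energy is decided by an explicit Gaussian integral.

Let us describe the argument. The conclusion of Theorem \ref{main.theorem} does not mention $p$, so we may center the bubble at another boundary point $q$. We write $x = (y,t)$, where $t = 0$ on the boundary. Suppose first that $\partial M$ is conformally flat near $p$. We expand the metric in powers of $t$ alone, over an open piece of the boundary, and remove as many terms as possible. If $q$ is a point where the first remaining coefficient is non-zero, then in coordinates centered at $q$ we have
\[g = |dy|^2 + dt^2 + t^k \, A_{ab} \, dy_a \, dy_b + O(|x|^{k+1}).\]
Thus the general tensor with polynomial entries considered in \cite{Brendle-Chen} is replaced by one constant trace-free matrix $A \neq 0$. Umbilicity gives $k \geq 2$, and $p \notin \mathcal{Z}$ gives $k \leq d$. After the shear $y \mapsto y - \frac{1}{4} \, t^k Ay$, the leading correction to the energy of the standard bubble is a positive multiple of
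\[-(k-1)^2 \, |A|^2.\]
If $\partial M$ is not conformally flat near $p$, the same computation applies with $k = 2$, and the Weyl tensor of $\partial M$ contributes a further negative term.

Several of these steps have precedents. The contribution of the Weyl tensor of $\partial M$ is the one found by Aubin \cite{Aubin} on closed manifolds, and the case $k = 2$ recovers the result of Escobar mentioned above. To first order, the shear adds to the bubble its derivative along a vector field. This is the type of correction used in \cite{Brendle} and \cite{Brendle-Chen}, except that our vector field is explicit. For the scalar-flat version of the problem, anisotropic bubbles were used by Escobar \cite{Escobar2} (see also \cite{Mukherjee-Sarkar}), and explicit corrections corresponding to $k = 2$ by Marques \cite{Marques} and Almaraz \cite{Almaraz}. The coefficients in our expansion in $t$ are related to the conformal fundamental forms studied in \cite{BGW} and \cite{Blitz-Silhan}.

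Brendle and Chen also prove a finer estimate at a prescribed point, which reduces the case $p \in \mathcal{Z}$ to the positivity of a mass and is used in \cite{Mayer-Ndiaye}. That estimate is not needed for Theorem \ref{main.theorem}, and we do not reprove it.

\section{Auxiliary results}

Points of $\mathbb{R}_+^n$ are written as $x = (y,t)$, with $y \in \mathbb{R}^{n-1}$ and $t = x_n \geq 0$. The indices $i,j,l,m$ run from $1$ to $n$, the indices $a,b,c$ run from $1$ to $n-1$, and repeated indices are summed. All metrics are smooth up to the boundary, so their Taylor expansions may be differentiated.

For a symmetric two-tensor $H$ with polynomial entries, we put
\[F(H) = \frac{1}{2} \, \partial_l H_{ij} \, \partial_j H_{il} - \frac{1}{4} \, \partial_l H_{ij} \, \partial_l H_{ij}\]
and
\[\mathcal{Q}(H) = \int_{\mathbb{R}_+^n} \Big( \frac{1}{2} \, |H|^2 + F(H) \Big) \, d\mu,\]
where $\mu$ is the probability measure on $\mathbb{R}_+^n$ with density proportional to $e^{-|x|^2/2}$. The expression $F(H)$ comes from the classical formula for the scalar curvature of a metric with unit determinant.

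\begin{lemma}
\label{expansion}
Let $g$ be a metric near $0 \in \mathbb{R}_+^n$ with $\det g = 1$. Suppose that $g_{ij} = \delta_{ij} + H_{ij} + O(|x|^{k+1})$, where the $H_{ij}$ are homogeneous polynomials of degree $k \geq 1$. Then
\begin{align*}
g^{ii} - n &= \frac{1}{2} \, |H|^2 + O(|x|^{2k+1}), \\
R_g + \partial_i \partial_j g^{ij} &= F(H) + O(|x|^{2k-1}).
\end{align*}
\end{lemma}

\textbf{Proof.}
The matrix $h = \log g$ is trace-free, and $h = H + O(|x|^{k+1})$. Hence $g^{ii} = \mathrm{tr} \, e^{-h} = n + \frac{1}{2} |h|^2 + O(|h|^3)$, which gives the first formula.

Since $\det g = 1$, we have $\Gamma_{il}^l = 0$, and therefore $\mathrm{Ric}_{ij} = \partial_l \Gamma_{ij}^l - \Gamma_{im}^l \Gamma_{jl}^m$. The identity $\partial_l g^{ij} = -g^{mj} \, \Gamma_{lm}^i - g^{im} \, \Gamma_{lm}^j$ yields
\[g^{ij} \, \Gamma_{ij}^l = -\partial_j g^{lj}, \qquad \partial_l g^{ij} \, \Gamma_{ij}^l = -2 \, g^{ij} \, \Gamma_{im}^l \Gamma_{jl}^m.\]
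It follows that
\[R_g = \partial_l (g^{ij} \, \Gamma_{ij}^l) - \partial_l g^{ij} \, \Gamma_{ij}^l - g^{ij} \, \Gamma_{im}^l \Gamma_{jl}^m = -\partial_i \partial_j g^{ij} + g^{ij} \, \Gamma_{im}^l \Gamma_{jl}^m.\]
Now $\Gamma_{im}^l = \frac{1}{2} (\partial_i H_{lm} + \partial_m H_{il} - \partial_l H_{im}) + O(|x|^k)$. Up to $O(|x|^{2k-1})$, the term $g^{ij} \, \Gamma_{im}^l \Gamma_{jl}^m$ is therefore equal to
\[\frac{1}{4} \sum_{i,l,m} \big[ (\partial_i H_{lm})^2 - (\partial_m H_{il} - \partial_l H_{im})^2 \big] = F(H).\]
This proves the second formula. \\

We will need the value of $\mathcal{Q}$ on just one family of tensors. Let $k \geq 2$ be an integer, and let $A$ be a trace-free symmetric $(n-1) \times (n-1)$ matrix. Let $\overline{W}$ be an algebraic curvature tensor on $\mathbb{R}^{n-1}$ with vanishing Ricci contraction, and set
\begin{equation}
\label{definition.of.P}
P_{ab}(y) = -\frac{1}{3} \, \overline{W}(e_a,y,e_b,y).
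\end{equation}
A curvature tensor is determined by its sectional curvatures, so $P$ vanishes identically only if $\overline{W} = 0$. We define a trace-free symmetric two-tensor $H$ by
\begin{equation}
\label{definition.of.H}
H_{ab} = P_{ab} + \frac{1}{2} \, t^k A_{ab}, \qquad H_{an} = -\frac{k}{4} \, t^{k-1} A_{ab} \, y_b, \qquad H_{nn} = 0.
\end{equation}

\begin{proposition}
\label{sign}
The tensor (\ref{definition.of.H}) satisfies
\[\mathcal{Q}(H) = -\frac{1}{2} \int_{\mathbb{R}_+^n} |P|^2 \, d\mu - \frac{(k-1)^2}{8} \, |A|^2 \int_{\mathbb{R}_+^n} t^{2k-2} \, d\mu.\]
In particular, $\mathcal{Q}(H) < 0$ unless $\overline{W}$ and $A$ are both zero.
\end{proposition}

\textbf{Proof.}
For every $\xi \in \mathbb{R}^{n-1}$, we have $\partial_c P_{ab} \, \xi_a \xi_b \xi_c = -\frac{2}{3} \, \overline{W}(\xi,\xi,\xi,y) = 0$. Thus $\partial_c P_{ab} + \partial_a P_{bc} + \partial_b P_{ca} = 0$. Multiplying by $\partial_c P_{ab}$ gives $\partial_c P_{ab} \, \partial_b P_{ac} = -\frac{1}{2} |\partial P|^2$.

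Put $B = \frac{k}{4} \, t^{k-1} A$ and $Z_a = \partial_n H_{an}$. The other first derivatives of $H$ are
\[\partial_c H_{ab} = \partial_c P_{ab}, \qquad \partial_n H_{ab} = 2B_{ab}, \qquad \partial_b H_{an} = -B_{ab}, \qquad \partial_i H_{nn} = 0.\]
Consequently,
\begin{align*}
\partial_l H_{ij} \, \partial_j H_{il} &= -\frac{1}{2} \, |\partial P|^2 - 3 \, |B|^2 + |Z|^2, \\
\partial_l H_{ij} \, \partial_l H_{ij} &= |\partial P|^2 + 6 \, |B|^2 + 2 \, |Z|^2,
\end{align*}
and so $F(H) = -\frac{1}{2} |\partial P|^2 - 3 |B|^2$. This gives
\begin{align*}
\frac{1}{2} \, |H|^2 + F(H)
&= \frac{1}{2} \, |P|^2 - \frac{1}{2} \, |\partial P|^2 + \frac{1}{2} \, t^k A_{ab} \, P_{ab} \\
&+ \frac{1}{8} \, t^{2k} \, |A|^2 + \frac{k^2}{16} \, t^{2k-2} \, |Ay|^2 - \frac{3k^2}{16} \, t^{2k-2} \, |A|^2.
\end{align*}
With respect to $\mu$, the variables $y$ and $t$ are independent, and $y_a y_b$ has mean $\delta_{ab}$. Since the Ricci contraction of $\overline{W}$ vanishes, each $P_{ab}$ is harmonic and has mean zero. Integration by parts in $y$ shows that
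\[\int |\partial P|^2 \, d\mu = \int P_{ab} \, (y_c \, \partial_c P_{ab} - \Delta P_{ab}) \, d\mu = 2 \int |P|^2 \, d\mu.\]
Hence the three terms involving $P$ contribute $-\frac{1}{2} \int |P|^2 \, d\mu$. Moreover, $|Ay|^2$ has mean $|A|^2$, and $\int t^{2k} \, d\mu = (2k-1) \int t^{2k-2} \, d\mu$. The remaining three terms therefore contribute $|A|^2 \int t^{2k-2} \, d\mu$ times
\[\frac{2k-1}{8} + \frac{k^2}{16} - \frac{3k^2}{16} = -\frac{(k-1)^2}{8},\]
as claimed. \\

The last lemma of this section simplifies a metric by one order in $t$, along an open subset of the boundary.

\begin{lemma}
\label{one.step}
Let $\gamma$ be a metric on an open set $U \subset \mathbb{R}^{n-1}$. Let $g$ be a metric near $U \times \{0\}$ in $\mathbb{R}_+^n$ such that $g = \gamma + dt^2 + O(t^k)$ for some $k \geq 1$. After a conformal change, and a change of coordinates which fixes $U \times \{0\}$ pointwise, we have
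\[g = \gamma + dt^2 + t^k A^{(k)} + O(t^{k+1}),\]
where $A^{(k)}$ is a symmetric two-tensor on $U$ which is trace-free with respect to $\gamma$.
\end{lemma}

\textbf{Proof.}
Put $G = \gamma + dt^2$, and write $g = G + t^k S(y) + O(t^{k+1})$. Define
\[\varphi = \frac{1}{n-1} \, \gamma^{ab} S_{ab}, \qquad A^{(k)}_{ab} = S_{ab} - \varphi \, \gamma_{ab}, \qquad A^{(k)}_{in} = A^{(k)}_{ni} = 0.\]
With $X_a = S_{an}$ and $X_n = \frac{1}{2} (S_{nn} - \varphi)$, we then have
\[S_{ij} = A^{(k)}_{ij} + \varphi \, G_{ij} + X_i \, \delta_{jn} + \delta_{in} \, X_j.\]
Consider the map $\Psi$ with components $\Psi^i(x) = x_i - \frac{1}{k+1} \, t^{k+1} \, G^{ij} X_j$. It fixes each point of $U \times \{0\}$, and its differential there is the identity. Hence it is a diffeomorphism between neighborhoods of $U \times \{0\}$ in $\mathbb{R}_+^n$. Since $\partial_l \Psi^i = \delta_{il} - t^k \, G^{ij} X_j \, \delta_{ln} + O(t^{k+1})$, we obtain
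\[(\Psi^* g)_{ij} = g_{ij} - t^k \, (X_i \, \delta_{jn} + \delta_{in} \, X_j) + O(t^{k+1}).\]
Thus $e^{-t^k \varphi} \, \Psi^* g$ has the required form.

\section{The main estimate}

Let $q \in \partial M$. Throughout this section, we assume that there is a boundary chart centered at $q$ in which $g$ has the following properties:
\begin{itemize}
\item[(i)] $\det g = 1$.
\item[(ii)] $g_{an} = \partial_n g_{ab} = \partial_n g_{nn} = 0$ on $\{t = 0\}$.
\item[(iii)] $g_{ij} = \delta_{ij} + H_{ij} + O(|x|^{k+1})$, where the $H_{ij}$ are homogeneous polynomials of degree $k$, and $2 \leq k \leq d$.
\end{itemize}

For $\varepsilon > 0$, let
\[u_\varepsilon(x) = (\varepsilon^2 + |x|^2)^{-\frac{n-2}{2}}.\]
Under a stereographic projection, $u_\varepsilon$ corresponds to a constant function on the hemisphere. Therefore,
\begin{equation}
\label{extremal}
\frac{4(n-1)}{n-2} \int_{\mathbb{R}_+^n} |du_\varepsilon|^2 = Y(S_+^n,\partial S_+^n) \, \bigg( \int_{\mathbb{R}_+^n} u_\varepsilon^{\frac{2n}{n-2}} \bigg)^{\frac{n-2}{n}}.
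\end{equation}
Direct differentiation gives
\begin{equation}
\label{bubble.identity}
\frac{4(n-1)}{n-2} \, \partial_i u_\varepsilon \, \partial_j u_\varepsilon - \partial_i \partial_j (u_\varepsilon^2) = \frac{2(n-2) \, u_\varepsilon^2}{\varepsilon^2 + |x|^2} \, \delta_{ij}.
\end{equation}

Fix a smooth function $\chi: \mathbb{R} \to [0,1]$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For small $\delta > 0$, our test function is
\[v = \chi(|x|/\delta) \, u_\varepsilon,\]
extended by zero to $M$. We write $N(v)$ for the numerator of $E_g(v)$, and put $B_\delta^+ = \{x \in \mathbb{R}_+^n: |x| < \delta\}$ and
\[J(\varepsilon,\delta) = \int_0^\delta r^{2k+n-3} \, (\varepsilon^2 + r^2)^{2-n} \, dr.\]

\begin{proposition}
\label{energy}
If $\delta$ is sufficiently small, then
\begin{align*}
N(v) &\leq Y(S_+^n,\partial S_+^n) \, \bigg( \int_M v^{\frac{2n}{n-2}} \, d\mathrm{vol}_g \bigg)^{\frac{n-2}{n}} \\
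&+ \big( \lambda \, \mathcal{Q}(H) + C\delta \big) \, J(\varepsilon,\delta) + C(\delta)
\end{align*}
for all $\varepsilon > 0$. Here $\lambda > 0$ depends only on $n$ and $k$, the constant $C$ is independent of $\varepsilon$ and $\delta$, and $C(\delta)$ is independent of $\varepsilon$.
\end{proposition}

\textbf{Proof.}
By (i), we have $d\mathrm{vol}_g = dx$. By (ii), the symbols $\Gamma_{ab}^n$ vanish on $\{t = 0\}$, so $\kappa_g = 0$ in the chart. Put $\beta^{ij} = g^{ij} - \delta_{ij}$. On $\{t = 0\}$, condition (ii) gives $\beta^{an} = 0$ and $\partial_n \beta^{nn} = 0$, hence $\partial_j \beta^{nj} = 0$. Since $\partial_n v = 0$ there, we also have $\beta^{nj} \, \partial_j (v^2) = 0$. We may thus integrate by parts twice without boundary terms:
\[\int_{\mathbb{R}_+^n} v^2 \, \partial_i \partial_j g^{ij} = \int_{\mathbb{R}_+^n} \beta^{ij} \, \partial_i \partial_j (v^2).\]
This yields the exact formula
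\begin{align}
\label{exact.formula}
N(v) &= \frac{4(n-1)}{n-2} \int_{\mathbb{R}_+^n} |dv|^2 + \int_{\mathbb{R}_+^n} (R_g + \partial_i \partial_j g^{ij}) \, v^2 \\
&+ \int_{\mathbb{R}_+^n} \beta^{ij} \, \Big( \frac{4(n-1)}{n-2} \, \partial_i v \, \partial_j v - \partial_i \partial_j (v^2) \Big). \notag
\end{align}
On $\{\delta \leq |x| \leq 2\delta\}$, the function $v$ is bounded in $C^2$ uniformly in $\varepsilon$, so this region contributes at most $C(\delta)$ to (\ref{exact.formula}). On $B_\delta^+$, we have $v = u_\varepsilon$, and we apply (\ref{bubble.identity}) and Lemma \ref{expansion}. The result is
\begin{align}
\label{three.terms}
N(v) &\leq \frac{4(n-1)}{n-2} \int_{B_\delta^+} |du_\varepsilon|^2 + \int_{B_\delta^+} \Big( \frac{(n-2) \, |H|^2}{\varepsilon^2 + |x|^2} + F(H) \Big) \, u_\varepsilon^2 \\
&+ C \int_{B_\delta^+} |x|^{2k-1} \, u_\varepsilon^2 + C(\delta). \notag
\end{align}

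The integral of $u_\varepsilon^{\frac{2n}{n-2}}$ over $\mathbb{R}_+^n \setminus B_\delta^+$ is at most $C\delta^{-n}$. By (\ref{extremal}) and the subadditivity of $s \mapsto s^{\frac{n-2}{n}}$, the first term on the right of (\ref{three.terms}) is at most
\[Y(S_+^n,\partial S_+^n) \, \bigg( \int_M v^{\frac{2n}{n-2}} \, d\mathrm{vol}_g \bigg)^{\frac{n-2}{n}} + C(\delta).\]
The third term is at most $C\delta \, J(\varepsilon,\delta)$.

We compute the second term in polar coordinates. The functions $|H|^2$ and $F(H)$ are homogeneous of degrees $2k$ and $2k-2$, respectively. Integrating by parts and dropping the negative boundary term at $r = \delta$, we find
\[(n-2) \int_0^\delta r^{2k+n-1} \, (\varepsilon^2 + r^2)^{1-n} \, dr \leq \frac{2k+n-2}{2} \, J(\varepsilon,\delta).\]
Hence the second term is at most $J(\varepsilon,\delta)$ times
\begin{equation}
\label{angular}
\int_{S^{n-1} \cap \mathbb{R}_+^n} \Big( \frac{2k+n-2}{2} \, |H|^2 + F(H) \Big).
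\end{equation}
On the other hand,
\[\int_0^\infty r^{2k+n-1} \, e^{-r^2/2} \, dr = (2k+n-2) \int_0^\infty r^{2k+n-3} \, e^{-r^2/2} \, dr.\]
Writing $\mathcal{Q}(H)$ in polar coordinates, we see that (\ref{angular}) equals $\lambda \, \mathcal{Q}(H)$ for a constant $\lambda = \lambda(n,k) > 0$. The proposition follows.

\section{Proof of the main result}

From now on, $(M,g)$ and $p$ are as in Theorem \ref{main.theorem}. We first choose the center of the bubble.

\begin{proposition}
\label{choice.of.point}
There exist a point $q \in \partial M$, a boundary chart centered at $q$, and an integer $2 \leq k \leq d$ such that, after a conformal change near $q$,
\begin{equation}
\label{normal.form.1}
g = \gamma + dt^2 + O(t^2)
\end{equation}
and
\begin{equation}
\label{normal.form.2}
g = |dy|^2 + dt^2 + (P_{ab} + t^k A_{ab}) \, dy_a \, dy_b + O(|x|^{k+1}).
\end{equation}
Here $\gamma$ is a metric on the boundary, $A$ is a constant trace-free symmetric matrix, and $P$ has the form (\ref{definition.of.P}). Moreover, either $\overline{W} \neq 0$ and $k = 2$, or $\overline{W} = 0$ and $A \neq 0$.
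\end{proposition}

\textbf{Proof.}
Let $U \subset \partial M$ be any coordinate ball, and let $\gamma$ be any metric on $U$ which is conformal to the induced metric $\overline{g}$. After a conformal change, $g$ induces $\gamma$ on $U$. The normal exponential map then provides coordinates in which $g = \gamma + dt^2 + O(t)$. By Lemma \ref{one.step}, we can arrange that $g = \gamma + dt^2 + t A^{(1)} + O(t^2)$. Up to sign, the second fundamental form of the boundary is now the trace-free tensor $\frac{1}{2} A^{(1)}$. Since umbilicity is conformally invariant, $A^{(1)}$ vanishes identically. A second application of Lemma \ref{one.step} gives
\begin{equation}
\label{order.k}
g = \gamma + dt^2 + t^k A^{(k)} + O(t^{k+1})
\end{equation}
with $k = 2$. We now specify $U$ and $\gamma$.

\textit{Case 1: The Weyl tensor of $(\partial M,\overline{g})$ is non-zero at some point $q$.} Let $\gamma = e^{2f} \, \overline{g}$, where $df(q) = 0$ and the Hessian of $f$ at $q$ is the Schouten tensor of $\overline{g}$. Then the Ricci tensor of $\gamma$ vanishes at $q$, and the curvature tensor $\overline{W}$ of $\gamma$ at $q$ is non-zero. Let $U$ be a small ball with normal coordinates for $\gamma$ centered at $q$. In these coordinates, $\gamma_{ab} = \delta_{ab} + P_{ab} + O(|y|^3)$. Thus (\ref{order.k}) implies (\ref{normal.form.1}) and (\ref{normal.form.2}), with $k = 2$ and $A = A^{(2)}(q)$.

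\textit{Case 2: The Weyl tensor of $(\partial M,\overline{g})$ vanishes identically.} By the Weyl--Schouten theorem, a manifold of dimension at least $4$ with vanishing Weyl tensor is locally conformally flat (see \cite{Besse}, Section 1.J). We may therefore take $U$ to be a neighborhood of $p$, and $\gamma = |dy|^2$. Whenever (\ref{order.k}) holds and $A^{(k)}$ vanishes on all of $U$, Lemma \ref{one.step} allows us to replace $k$ by $k+1$.

This process must stop at some $k \leq d$. Otherwise, a metric conformal to $g$ would have the form $|dy|^2 + dt^2 + O(t^{d+1})$ near $p$. Its curvature tensor would be $O(t^{d-1})$, so that $|W_g(x)| \leq C \, \mathrm{dist}(p,x)^{d-1}$, contrary to $p \notin \mathcal{Z}$.

Hence (\ref{order.k}) holds for some $2 \leq k \leq d$ with $A^{(k)}(q) \neq 0$ at some point $q \in U$. We translate $q$ to the origin, and obtain (\ref{normal.form.1}) and (\ref{normal.form.2}) with $\overline{W} = 0$ and $A = A^{(k)}(q)$. \\

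\begin{proposition}
\label{shear}
Let $q$, $k$, $\overline{W}$, and $A$ be as in Proposition \ref{choice.of.point}. After a conformal change of $g$ on $M$, there is a chart centered at $q$ in which conditions (i)--(iii) hold, with $H$ given by (\ref{definition.of.H}).
\end{proposition}

\textbf{Proof.}
We start with the metric and the chart of Proposition \ref{choice.of.point}. Since $P = 0$ unless $k = 2$, the tensor (\ref{definition.of.H}) is homogeneous of degree $k$. Let
\[\Phi(x) = x + V(x), \qquad V(y,t) = \Big( -\frac{1}{4} \, t^k Ay, \, 0 \Big).\]
The map $\Phi$ preserves $t$ and is a diffeomorphism near the origin. Put $g' = \Phi^* g$. Modulo $O(|x|^{k+1})$, pulling back by $\Phi$ adds $\partial_i V_j + \partial_j V_i$ to the right hand side of (\ref{normal.form.2}). Therefore,
\[g'_{ij} = \delta_{ij} + H_{ij} + O(|x|^{k+1}).\]
As $H$ is trace-free, it follows that $\det g' = 1 + O(|x|^{k+1})$.

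Since $k \geq 2$, the vectors $V$ and $\partial_a V$ are $O(t^2)$, while $\partial_n V$ is $O(t)$ and has no $t$-component. Using (\ref{normal.form.1}), we obtain
\[g'_{ab} = \gamma_{ab}(y) + O(t^2), \qquad g'_{an} = O(t), \qquad g'_{nn} = 1 + O(t^2).\]
In particular, $\det g' = \det \gamma(y) + O(t^2)$.

These expansions show that $(\det g')^{-1/n} \, g'$ satisfies (i)--(iii). In the new chart, this metric is a positive multiple of the original one. To finish, we extend the conformal factor from a smaller neighborhood of $q$ to a smooth positive function on $M$. \\

\textbf{Proof of Theorem \ref{main.theorem}.}
By conformal invariance, we may assume that $g$ is the metric constructed in Proposition \ref{shear}. Since $\overline{W}$ and $A$ are not both zero, Proposition \ref{sign} gives $\mathcal{Q}(H) < 0$. In Proposition \ref{energy}, we fix $\delta$ so small that $\lambda \, \mathcal{Q}(H) + C\delta < 0$. Because $k \leq d \leq \frac{n-2}{2}$, monotone convergence gives
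\[\lim_{\varepsilon \to 0} J(\varepsilon,\delta) = \int_0^\delta r^{2k+1-n} \, dr = \infty.\]
Hence $E_g(v) < Y(S_+^n,\partial S_+^n)$ for small $\varepsilon$. The same inequality holds for the positive function $v + s$, if $s > 0$ is a small constant. Thus $Y(M,\partial M,g) < Y(S_+^n,\partial S_+^n)$, and Theorem \ref{criterion} provides a conformal metric with constant scalar curvature and minimal boundary.

\end{document}
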